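\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\width}{\operatorname{width}}
\newcommand{\blk}[1]{\mathsf{#1}}

\title{Order Dimension is NP-Complete on Posets of Width Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yannakakis proved in 1982 that recognizing posets of dimension at most three
is NP-complete, and Felsner, Musta\c{t}\u{a} and Pergel later showed that
this remains true for posets of height two. Whether dimension becomes
tractable when the \emph{width} is bounded is a question going back to the
1980s. We answer it: deciding whether a poset of width four has dimension at
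most three is NP-complete. Both constants are optimal unless P${}={}$NP. For
$n$-element posets of width five we further show that the Exponential Time
Hypothesis excludes running time $2^{o(n/\log n)}$, whereas $2^{O(n)}$ is
achievable. The proof uses a locality lemma for realizers and a simple form of the pointers that
Gajarsk\'y et al.\ [FOCS'15] developed for first-order logic on posets of
bounded width.
\end{abstract}

\section{Introduction}

The \emph{dimension} of a partially ordered set (poset), introduced by
Dushnik and Miller~\cite{DM41}, is the least number of linear orders whose
intersection is the given order. Equivalently, it is the least number of
coordinates needed to represent the poset by coordinatewise comparison. It is
one of the central parameters of order theory~\cite{Trotter92}, and its
complexity was among the twelve open problems listed by Garey and
Johnson~\cite{GJ79}.

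On general posets this complexity is now understood. Dimension at most two
can be recognized in polynomial time by transitively orienting the
incomparability graph~\cite{DM41,Golumbic80}. Yannakakis~\cite{Yan82} proved
that dimension at most three is NP-complete, and that dimension at most four
is NP-complete already for posets of height two. Felsner, Musta\c{t}\u{a} and
Pergel~\cite{FMP17} closed the remaining case, dimension three at height two.
Dimension is also hard to approximate within a factor
$n^{1-\varepsilon}$~\cite{CLN13}. Bounding the height of a poset therefore
does not help.

The other basic parameter of a poset is its \emph{width}, the size of a
largest antichain, and bounding the width often does help. A poset of width
$w$ has only $n^{O(w)}$ down-sets. For fixed $w$, dynamic programming over
them counts linear extensions and computes the jump number in polynomial
time~\cite{CP85,Moh89}. Isomorphism is polynomial as well~\cite{BGS14}, and
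Gajarsk\'y, Hlin\v{e}n\'y, Lokshtanov, Obdr\v{z}\'alek, Ordyniak, Ramanujan
and Saurabh~\cite{GHL15} showed that every first-order property can be
decided in quadratic time. Dimension looks like a good candidate for this
list, since it never exceeds the width~\cite{Dil50,Hir55}. The question of its
complexity on posets of bounded width goes back at least to M\"ohring's
survey~\cite{Moh89}; see also~\cite{FMP17}. Width at most three is easy. To
the best of our knowledge, neither a polynomial-time algorithm nor a hardness
result was known for any fixed width $w\ge4$.

\paragraph{Our contribution.}
We settle the question for every $w$. We prove that it is NP-complete to
decide whether a poset of width at most four has dimension at most three
(Theorem~\ref{thm:main}). Hence dimension is computable in polynomial time on
posets of width $w$ if $w\le3$, and is NP-hard to compute if $w\ge4$. For
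width five we show that, under the Exponential Time Hypothesis, exhaustive
search is optimal up to a logarithmic factor in the exponent
(Theorem~\ref{thm:eth}).

We use a simple form of the pointers of~\cite{GHL15}. There, each element of a
poset of bounded width is given pointers to the nearest elements of each type
on each chain, and first-order truth is shown to depend only on small
neighborhoods in the resulting digraph of bounded out-degree. For
dimension, the pointers single out boundedly many pairs
per element that have to be reversed; this is a form of the classical
reduction to critical pairs~\cite{RR79}. We then prove a locality lemma: for
suitably framed posets, a realizer of size three exists if and only if one can
choose linear orders on small overlapping windows of layers so that these
pairs are reversed.

For first-order logic, locality yields an algorithm, because each
neighborhood can be examined on its own. For dimension, a pair left
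unreversed by one window becomes an obligation for the next. Obligations thus
travel along pointers, and a poset of width three can already carry
arbitrarily many of them side by side. One more chain suffices to let them
interact. We use the pointers of~\cite{GHL15}, but not its model checking
theorem. The layout of our instances is similar in spirit to the staircase
constructions of Jel\'inek and Kyn\v{c}l~\cite{JK17} for permutation pattern
matching.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} collects notation and the results we cite.
Section~\ref{sec:local} introduces layered posets and proves the locality
lemma. Section~\ref{sec:hard} builds the gadgets and proves the main theorem.
Section~\ref{sec:app} applies them to exact algorithms and to larger
dimensions, and Section~\ref{sec:concl} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

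\subsection{Posets and Dimension}

All posets are finite. A \emph{linear extension} of a poset is a linear order
on its elements that contains the order of the poset. We write linear
extensions as words, from the lowest element to the highest. The symbol $<$
refers to the poset, and $\prec$ to the linear extension under discussion.
A linear extension \emph{reverses} the ordered pair $(x,y)$ if $y\prec x$. A
\emph{realizer} is a nonempty family of linear extensions such that every
ordered pair of incomparable elements is reversed by some member, and
$\dim P$ is the least size of a realizer of $P$. The \emph{ordinal sum} of two
posets places all of the first below all of the second.

\begin{proposition}[\cite{Dil50,Hir55,DM41,Golumbic80}]\label{pro:basic}
A poset of width $w$ can be partitioned into $w$ chains and has dimension at
most $w$. Whether a poset has dimension at most two can be decided in
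polynomial time.
\end{proposition}

\begin{proposition}[Baker; see {\cite[Chapter~2]{Trotter92}}]\label{pro:baker}
If each of the posets $P$ and $R$ has a least and a greatest element, and
these are distinct, then $\dim(P\times R)=\dim P+\dim R$.
\end{proposition}

\subsection{Satisfiability}

A CNF formula is \emph{monotone} if each clause is \emph{positive} (has only
unnegated variables) or \emph{negative} (has only negated variables). In a
\emph{rectilinear drawing} of such a formula, the variables are disjoint
segments on the horizontal axis. Each clause is a horizontal segment joined
to its variables by vertical legs. Positive clauses lie above the axis,
negative clauses lie below it, and there are no crossings.

\begin{proposition}[de Berg and Khosravi~\cite{BK12}]\label{pro:sat}
Satisfiability is NP-complete for monotone formulas with at most three
variables per clause that are given with a rectilinear drawing.
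\end{proposition}

We use the Exponential Time Hypothesis (ETH) in the form provided by the
sparsification lemma~\cite{IPZ01}: satisfiability of 3-CNF formulas with $N$
variables and clauses in total cannot be decided in time $2^{o(N)}$.

\section{Layers, Pointers and Locality}\label{sec:local}

The aim of this section is to replace three linear extensions of a whole
poset by many linear extensions of small parts of it.

\begin{definition}\label{def:layered}
A \emph{layered poset} is a poset $Q$ with a map $\lambda:Q\to\mathbb Z$ such
that
\begin{itemize}
\item $x<y$ implies $\lambda(x)\le\lambda(y)$, and
\item $\lambda(y)\ge\lambda(x)+3$ implies $x<y$.
\end{itemize}
\emph{Layer} $k$ is the set $\lambda^{-1}(k)$, which may be empty.
\emph{Window} $k$ is the subposet formed by layers $k$, $k+1$ and $k+2$. A
\emph{demand} is an ordered pair $(x,y)$ of incomparable elements with
$\lambda(x)\le\lambda(y)$. A \emph{schedule} consists of a linear extension
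$\sigma_k$ of window $k$, for each $k\in\mathbb Z$, such that every demand is
reversed by some $\sigma_k$ containing both of its elements.
\end{definition}

A demand inside one layer lies in three windows. A demand between consecutive
layers lies in two windows, and a demand between layers $k$ and $k+2$ lies in
window $k$ only.

Call $(x,y)$ a \emph{near pair} if $0\le\lambda(y)-\lambda(x)\le2$. To define a
layered poset it suffices to say which near pairs satisfy $x<y$, provided
that this gives a strict order on each window. Indeed, if $x<y<z$, then either
$\lambda(z)\ge\lambda(x)+3$ or the three elements share a window. All our
layered posets are specified in this way.

Fix a partition of each layer into chains. As in~\cite{GHL15}, the
\emph{pointer} from an element $x$ into a chain $C$ leads to the lowest
element of $C$ above $x$, if there is one. Suppose that $C$ lies in a layer
$k\ge\lambda(x)$ and contains an element incomparable with $x$. The highest
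such element $y$ is the predecessor in $C$ of the target of the pointer, or
the top of $C$ if there is no pointer. We call $(x,y)$ a \emph{pointer
demand}. We also say that a demand $(x,y)$ \emph{covers} a demand $(x',y')$ if
$x\le x'$ and $y'\le y$. Covering is transitive.

\begin{lemma}\label{lem:pointer}
Every demand is covered by a pointer demand. If a linear extension of a
window reverses a demand, then it reverses every demand covered by it.
\end{lemma}
\begin{proof}
A demand $(x,y')$ is covered by the pointer demand of $x$ for the chain
containing $y'$. If $(x,y)$ covers $(x',y')$, then
$\lambda(x)\le\lambda(x')\le\lambda(y')\le\lambda(y)$. So a window containing
$x$ and $y$ contains $x'$ and $y'$, and $y\prec x$ gives
$y'\le y\prec x\le x'$.
\end{proof}

Next we place layered posets side by side. For disjoint layered posets $Q$ and
$Q'$, let $Q\oplus Q'$ be the layered poset on their union, with the same
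layer numbers, in which a near pair $(x,y)$ satisfies $x<y$ if
\begin{itemize}
\item $x<y$ holds in $Q$ or in $Q'$, or
\item $x\in Q$ and $y\in Q'$.
\end{itemize}
This is a strict order on each window. Each layer of $Q\oplus Q'$ is the
ordinal sum of the corresponding layers of $Q$ and $Q'$.

\begin{lemma}\label{lem:concat}
Let $\sigma$ and $\sigma'$ be linear extensions of window $k$ in $Q$ and in
$Q'$, respectively. The concatenation $\sigma\sigma'$ is a linear extension of
window $k$ in $Q\oplus Q'$. It reverses every demand of this window that has
one element in $Q$ and one in $Q'$.
\end{lemma}
\begin{proof}
Within a window, no element of $Q'$ is below an element of $Q$. Every demand
$(x,y)$ between the two posets has $x\in Q'$ and $y\in Q$.
\end{proof}

A schedule gives a realizer by stacking every third window. To obtain the
converse we attach a frame, which forces every realizer of size three to be
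stacked in this manner.

\begin{definition}\label{def:frame}
Let $Q$ be a layered poset contained in layers $0,\dots,m$. The \emph{frame}
$F$ has two elements $f_k,g_k$ in each layer $k=0,\dots,m+2$. Its only
comparable near pairs of distinct elements are $f_k<g_k$ and $f_k<g_{k+1}$. We
put $\widehat Q:=F\oplus Q$.
\end{definition}

\begin{lemma}[Locality]\label{lem:local}
A layered poset $Q$ has a schedule if and only if $\dim\widehat Q\le3$.
\end{lemma}
\begin{proof}
Suppose that $Q$ has a schedule. The word
\[
 f_{k+2}\;f_{k+1}\;g_{k+2}\;f_k\;g_{k+1}\;g_k ,
\]
with nonexistent elements omitted, is a linear extension of window $k$ of $F$
and reverses all demands in that window. By Lemma~\ref{lem:concat},
$\widehat Q$ therefore has a schedule $(\sigma_k)$. For $c\in\{0,1,2\}$, let
$L_c$ be the concatenation of the words $\sigma_k$ with $k\equiv c\pmod 3$, in
increasing order of $k$. These windows partition $\widehat Q$, and $x<y$
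implies $\lambda(x)\le\lambda(y)$, so $L_c$ is a linear extension of
$\widehat Q$.

Consider an incomparable pair $(x,y)$. If $\lambda(x)\le\lambda(y)$, it is a
demand and some $L_c$ reverses it. If $\lambda(x)>\lambda(y)$, take
$c\equiv\lambda(x)\pmod3$. Then $y$ lies in an earlier window of $L_c$ than
$x$, so $L_c$ reverses $(x,y)$. Thus $L_0,L_1,L_2$ form a realizer.

Conversely, let $L_0,L_1,L_2$ be a realizer of $\widehat Q$, with repetitions
allowed. For each $k\in\{0,\dots,m\}$ choose an index $c(k)$ such that
$L_{c(k)}$ reverses the incomparable pair $(f_k,g_{k+2})$. If
$j\in\{k+1,k+2\}$ and $c(j)=c(k)$, then this extension would contain the cycle
\[
 g_{k+2}\prec f_k<g_{j+2}\prec f_j<g_{k+2}.
\]
So any three consecutive values of $c$ are distinct. After renaming the
extensions we have $c(k)=k\bmod3$.

Let $x,y\in Q$ satisfy $\lambda(x)<k\le\lambda(y)$. Then $1\le k\le m$, and in
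$L_{k\bmod3}$ we have
\[
 x<g_{k+2}\prec f_k<y .
\]
Hence, if $L_c$ reverses a demand $(x,y)$ of $Q$, then no $k\equiv c\pmod3$
satisfies $\lambda(x)<k\le\lambda(y)$. This means that $x$ and $y$ share a
window whose number is congruent to $c$. Restricting $L_{k\bmod3}$ to window
$k$ of $Q$, for every $k$, thus gives a schedule.
\end{proof}

\begin{lemma}\label{lem:width}
Let $w_k$ be the width of layer $k$ of $Q$, where an empty layer counts as
having width one. Then $\width(\widehat Q)\le\max_k\,(w_k+w_{k+1}+w_{k+2})$.
\end{lemma}
\begin{proof}
Every antichain of $\widehat Q$ lies in one window. Layer $k$ of $\widehat Q$
is empty or is the ordinal sum of a chain and layer $k$ of $Q$, so it has
width at most $w_k$.
\end{proof}

\section{The Hardness Reduction}\label{sec:hard}

It remains to encode satisfiability in the existence of a schedule, using
layers that are almost all chains. A demand between two consecutive layers can
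be left to either of two windows, and this choice will be our bit. The value
$1$ means that the later window has to do the work.

\begin{definition}\label{def:block}
Two consecutive layers form a \emph{port of size $p$} if they are chains
$a_1<\dots<a_p$ and $b_1<\dots<b_p$, in this order, and $a_i<b_j$ holds
exactly when $i<j$. We allow $p=0$. The pair $(a_i,b_i)$ is the $i$-th
\emph{bit demand} of the port.

A \emph{block} of height $h\ge2$ is a layered poset contained in layers
$0,\dots,h+1$ in which layers $0,1$ form a port (the \emph{input}) and layers
$h,h+1$ form a port (the \emph{output}). A demand is \emph{inner} if it is not
contained in either port.

Let the ports have sizes $p$ and $q$, and let $\alpha\in\{0,1\}^p$ and
$\beta\in\{0,1\}^q$. A \emph{run} from $\alpha$ to $\beta$ consists of linear
extensions $\sigma_0,\dots,\sigma_{h-1}$ of windows $0,\dots,h-1$ such that
\begin{itemize}
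\item every inner demand is reversed by some $\sigma_k$;
\item $\sigma_0$ reverses the $i$-th input bit demand whenever $\alpha_i=1$;
\item $\sigma_{h-1}$ reverses the $j$-th output bit demand whenever
$\beta_j=0$.
\end{itemize}
We write $\alpha\to\beta$ if such a run exists. When $q=0$, we say instead
that the block \emph{accepts} $\alpha$.
\end{definition}

Every demand inside a port is covered by a bit demand. A run from $\alpha$ to
$\beta$ is also a run from $\alpha'$ to $\beta'$ whenever $\alpha'\le\alpha$
and $\beta\le\beta'$ coordinatewise. If both ports are empty, a run is the
same thing as a schedule.

We combine blocks in three ways. Blocks $B,B'$ of equal height give the block
$B\oplus B'$. If the output of $B$ and the input of $B'$ have the same size,
we form $B\,;B'$ by shifting the layers of $B'$ up by the height of $B$ and
identifying these two ports. Every window of $B\,;B'$ lies in $B$ or in $B'$,
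which defines its order. Finally, the \emph{dual} $B^\partial$ is obtained by
inverting the order of $B$ and replacing $\lambda$ with $h+1-\lambda$. For a
bit vector $\alpha$, let $\alpha^\partial$ be its complement written
backwards.

\begin{lemma}\label{lem:compose}
The following hold.
\begin{enumerate}
\item In $B\oplus B'$ we have $\alpha\alpha'\to\beta\beta'$ if and only if
$\alpha\to\beta$ in $B$ and $\alpha'\to\beta'$ in $B'$.
\item In $B\,;B'$ we have $\alpha\to\gamma$ if and only if there is $\beta$
with $\alpha\to\beta$ in $B$ and $\beta\to\gamma$ in $B'$.
\item In $B^\partial$ we have $\beta^\partial\to\alpha^\partial$ if and only if
$\alpha\to\beta$ in $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Each port of $B\oplus B'$ lists the bit demands of $B$ followed by those
of $B'$. A run restricts to runs of both blocks, and runs of the two blocks can
be concatenated window by window by Lemma~\ref{lem:concat}.

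(2) The inner demands of $B\,;B'$ are those of $B$, those of $B'$, and the
demands of the shared port. An inner demand of either block lies only in
windows of that block. A demand of the shared port lies only in the last
window of $B$ and the first window of $B'$. Given a run of $B\,;B'$, put
$\beta_j=0$ exactly when the last window of $B$ reverses the $j$-th shared bit
demand. This splits the run as required. Conversely, two runs that agree on
$\beta$ together reverse all shared bit demands, and hence all demands of the
shared port by Lemma~\ref{lem:pointer}.

(3) A pair $(x,y)$ is a demand of $B$ exactly when $(y,x)$ is a demand of
$B^\partial$. Duality exchanges the two ports and lists the bit demands of
each in the opposite order. Reading every word of a run backwards gives the
claim.
\end{proof}

We now define the basic blocks. In each case we list all comparable near
pairs of distinct elements.
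\begin{itemize}
\item $\blk{Wire}$, of any height $h\ge2$, has one element $e_k$ in each layer
$k=0,\dots,h+1$, with $e_k<e_{k+2}$.
\item $\blk{Copy}$, of height $2$, has layers $\{a\}$, $\{b\}$, $\{c_1,c_2\}$,
$\{d_1,d_2\}$, with
\[
 a<c_1,c_2;\qquad b<d_1,d_2;\qquad c_1<c_2,d_2;\qquad d_1<d_2 .
\]
\item $\blk{Drop}$, of height $2$, has two incomparable elements, one in layer
$0$ and one in layer $1$. Its dual is called $\blk{Start}$.
\item $\blk{Stop}$, of height $5$, has layers $\{a\}$, $\{b\}$, $\{s,u\}$,
$\{c\}$, $\{d\}$, $\emptyset$, $\emptyset$, with
\[
 a<s,u;\qquad b<s,c;\qquad s<c;\qquad u<d .
\]
\end{itemize}

\begin{lemma}\label{lem:simple}
In $\blk{Wire}$ we have $\alpha\to\beta$ if and only if $\alpha\le\beta$. In
$\blk{Copy}$ we have $\alpha\to(\beta_1,\beta_2)$ if and only if
$\alpha\le\beta_1$ and $\alpha\le\beta_2$. The block $\blk{Drop}$ accepts both
inputs, $\blk{Start}$ has a run to both outputs, and $\blk{Stop}$ accepts only
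the input~$0$.
\end{lemma}
\begin{proof}
The demands of $\blk{Wire}$ are the pairs $(e_k,e_{k+1})$. Window $k$ can
reverse either $(e_k,e_{k+1})$ or $(e_{k+1},e_{k+2})$, but not both, since
$e_k<e_{k+2}$. Always choosing the first gives a run $1\to1$, and always
choosing the second gives a run $0\to0$. If $\alpha=1$, then by induction each
window must choose the first, and so $\beta=1$.

The inner demands of $\blk{Copy}$ are covered by $(b,c_2)$. The words
$a\,c_1c_2\,b$ and $b\,d_1c_1d_2c_2$ give a run $0\to(0,0)$. The words
$b\,a\,c_1c_2$ and $c_1c_2\,b\,d_1d_2$ give a run $1\to(1,1)$. If $\alpha=1$,
then $b\prec a<c_2$ in $\sigma_0$. So $\sigma_1$ has to reverse $(b,c_2)$,
and then $c_1<c_2\prec b<d_1<d_2$ shows that it reverses neither output bit
demand.

The block $\blk{Drop}$ has no inner demands, which proves the claims about it
and its dual.

The inner demands of $\blk{Stop}$ are $(b,u)$, $(u,c)$ and $(s,d)$, together
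with $(u,s)$, $(s,u)$ and $(c,d)$, which they cover. Taking
$\sigma_0=a\,u\,b\,s$, $\sigma_1=b\,s\,c\,u$, $\sigma_2=u\,d\,s\,c$ and the
other windows in any order, we see that $0$ is accepted. In any run, $(s,d)$
is reversed by $\sigma_2$, the only window containing it, so
$u<d\prec s<c$ there. Then $\sigma_1$ reverses $(u,c)$, so $b<c\prec u$ there.
Then $\sigma_0$ reverses $(b,u)$, so $a<u\prec b$ there. Hence $\sigma_0$ does
not reverse $(a,b)$, and $\alpha=0$.
\end{proof}

So far every constraint involves at most two bits. The next block goes beyond
this by using a demand inside a single layer, which has three windows to
choose from. Two input bits can each take one of them away, and using the
third forces an output bit to be~$1$.

The block $\blk{Gate}$ has height $3$, three inputs and two outputs. Its layers
are
\[
 \{a_1,a_2,a_3\},\quad\{b_1,b_2,b_3\},\quad\{r,s,u,v\},\quad\{c_1,c_2\},\quad
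 \{d_1,d_2\},
\]
and its order is given in Table~\ref{tab:gate}, from which transitivity on
each window can be read off. Layer $2$ is the union of the chains $r<s$ and
$u<v$. The other layers are chains.

\begin{table}[ht]
\centering
\begin{tabular}{c|l|l}
$x$ & all $y>x$ with $(x,y)$ a near pair & inner pointer demands of $x$\\ \hline
$a_1$ & $a_2,a_3,b_2,b_3,r,s,u,v$ & \\
$a_2$ & $a_3,b_3,s,u,v$ & $(a_2,r)$\\
$a_3$ & $s,u,v$ & $(a_3,r)$\\
$b_1$ & $b_2,b_3,s,u,v,c_1,c_2$ & $(b_1,r)$\\
$b_2$ & $b_3,s,v,c_1,c_2$ & $(b_2,r),\ (b_2,u)$\\
$b_3$ & $s,c_1,c_2$ & $(b_3,r),\ (b_3,v)$\\
$r$ & $s,v,c_2,d_1,d_2$ & $(r,u),\ (r,c_1)$\\
$s$ & $c_2,d_1,d_2$ & $(s,v),\ (s,c_1)$\\
$u$ & $v,c_1,c_2,d_1,d_2$ & $(u,s)$\\
$v$ & $d_1,d_2$ & $(v,s),\ (v,c_2)$\\
$c_1$ & $c_2,d_2$ & \\
$d_1$ & $d_2$ &
\end{tabular}
\caption{The block $\blk{Gate}$. The elements $c_2$ and $d_2$ are maximal.}
\label{tab:gate}
\end{table}

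\begin{lemma}\label{lem:gate}
The block $\blk{Gate}$ has runs $(0,1,0)\to(1,0)$, $(1,0,0)\to(1,0)$ and
$(1,1,0)\to(1,1)$. In every run with $\alpha_1=\alpha_2=1$ we have
$\beta_2=1$.
\end{lemma}
\begin{proof}
Consider the demands
\begin{align*}
 D_1&=(a_2,r), & D_2&=(b_1,r), & D_3&=(b_2,u), & D_4&=(b_3,v),\\
 D_5&=(u,s), & D_6&=(s,v), & D_7&=(r,c_1), & D_8&=(v,c_2).
\end{align*}
They cover the other pointer demands in Table~\ref{tab:gate}: $D_1$ covers
$(a_3,r)$; $D_2$ covers $(b_2,r)$ and $(b_3,r)$; $D_5$ covers $(v,s)$; and
$D_7$ covers $(r,u)$ and $(s,c_1)$. By Lemma~\ref{lem:pointer}, it suffices to
reverse these eight and the required bit demands. Write $I_1=(a_1,b_1)$,
$I_2=(a_2,b_2)$ and $O_2=(c_2,d_2)$. The three runs are as follows.
\[
\begin{array}{c|c|l|l}
\text{run} & & \text{linear extension} & \text{reverses}\\ \hline
(0,1,0)\to(1,0)
 & \sigma_0 & a_1\;r\;b_1\;b_2\;a_2\;a_3\;u\;v\;b_3\;s & I_2,D_1,D_2,D_4,D_6\\
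 & \sigma_1 & b_1\;u\;b_2\;b_3\;c_1\;r\;s\;c_2\;v & D_3,D_7,D_8\\
 & \sigma_2 & r\;s\;u\;v\;c_1\;d_1\;d_2\;c_2 & D_5,O_2\\ \hline
(1,0,0)\to(1,0)
 & \sigma_0 & b_1\;a_1\;r\;a_2\;a_3\;u\;b_2\;v\;b_3\;s & I_1,D_1,D_3,D_4,D_6\\
 & \sigma_1 & r\;b_1\;b_2\;b_3\;s\;u\;c_1\;c_2\;v & D_2,D_5,D_8\\
 & \sigma_2 & u\;c_1\;r\;s\;v\;d_1\;d_2\;c_2 & D_7,O_2\\ \hline
(1,1,0)\to(1,1)
 & \sigma_0 & b_1\;a_1\;r\;b_2\;a_2\;a_3\;b_3\;s\;u\;v & I_1,I_2,D_1,D_5\\
 & \sigma_1 & r\;b_1\;u\;b_2\;v\;b_3\;s\;c_1\;c_2 & D_2,D_3,D_4,D_6\\
 & \sigma_2 & u\;c_1\;r\;s\;c_2\;v\;d_1\;d_2 & D_7,D_8
\end{array}
\]

Now take any run with $\alpha_1=\alpha_2=1$. The demands $D_2,D_3,D_4$ lie in
windows $0$ and $1$, the demands $D_7,D_8$ lie in windows $1$ and $2$, and
$D_5$ lies in all three.

Since $\alpha_1=1$, we have $b_1\prec a_1<r$ in $\sigma_0$. So $\sigma_1$
reverses $D_2$, giving $r\prec b_1<c_1$. So $\sigma_2$ reverses $D_7$, giving
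$u<c_1\prec r<s$. Thus $\sigma_2$ does not reverse $D_5$.

Since $\alpha_2=1$, we have $b_2\prec a_2<u$ in $\sigma_0$. So $\sigma_1$
reverses $D_3$, giving $u\prec b_2<s$. Thus $\sigma_1$ does not reverse $D_5$
either.

Consequently $\sigma_0$ reverses $D_5$, giving $b_3<s\prec u<v$. So $\sigma_1$
reverses $D_4$, giving $v\prec b_3<c_2$. So $\sigma_2$ reverses $D_8$, giving
$c_2\prec v<d_2$. Hence $O_2$ is not reversed, and $\beta_2=1$.
\end{proof}

Call a block \emph{thin} if all its layers have width at most two and every
window contains at most one layer that is not a chain. All blocks defined so
far are thin. Thinness is preserved by the operation ``$;$'', by duality, and
by placing wires beside a block with $\oplus$. Below, each wire has the height
of the block next to it.

\begin{corollary}\label{cor:test}
There is a thin block $\blk{Test}$ with three inputs and no outputs that
accepts exactly the vectors other than $(1,1,1)$.
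\end{corollary}
\begin{proof}
Put
\begin{align*}
 \blk{And}&:=(\blk{Wire}\oplus\blk{Wire}\oplus\blk{Start})\,;\,\blk{Gate}\,;\,
 (\blk{Drop}\oplus\blk{Wire}),\\
 \blk{Test}&:=(\blk{And}\oplus\blk{Wire})\,;\,\blk{And}\,;\,\blk{Stop}.
\end{align*}
By Lemmas~\ref{lem:compose}--\ref{lem:gate}, we have
$(\alpha_1,\alpha_2)\to\beta$ in $\blk{And}$ if and only if
$\min(\alpha_1,\alpha_2)\le\beta$. The claim follows.
\end{proof}

A \emph{checker} for a family $\mathcal C$ of subsets of the variables
$x_1,\dots,x_p$ is a block with $p$ inputs and no outputs that accepts $\alpha$
if and only if every member of $\mathcal C$ contains a variable $x_i$ with
$\alpha_i=0$.

\begin{lemma}\label{lem:checker}
Let $\mathcal C$ be the family of variable sets of the clauses on one side of a
rectilinear drawing, each of size one, two or three, with the variables
numbered along the axis. A thin checker for $\mathcal C$ can be constructed in
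polynomial time.
\end{lemma}
\begin{proof}
We build the checker stage by stage with the operation ``$;$''. Each stage
applies one block to some consecutive bits of the current output, with wires
on all other bits. The current bits carry variables as labels. Initially the
labels are $x_1,\dots,x_p$. Between the processing of two clauses, the labels
form a subsequence of $x_1,\dots,x_p$ containing every variable of an
unprocessed clause.

Choose an unprocessed clause $C$ closest to the axis, and let $x_i$ and $x_j$
be its leftmost and rightmost variables. No other unprocessed clause contains
a variable strictly between $x_i$ and $x_j$, since its leg to that variable
would meet the segment of $C$. Apply $\blk{Drop}$ to each bit strictly between
$x_i$ and $x_j$ whose label is not in $C$. The variables of $C$ now label
consecutive bits. Using $\blk{Copy}$, whose outputs inherit the label of its
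input, turn these bits into
\[
 x_i,\;[x_i,x_\ell,x_j],\;x_j
 \qquad\text{or}\qquad
 x_i,\;[x_i,x_i,x_j],\;x_j
 \qquad\text{or}\qquad
 x_i,\;[x_i,x_i,x_i],
\]
according as $C$ is $\{x_i,x_\ell,x_j\}$, $\{x_i,x_j\}$ or $\{x_i\}$. Apply
$\blk{Test}$ to the bracketed bits. This restores the invariant. When all
clauses have been processed, drop the remaining bits.

The resulting block is thin and has polynomial size. By
Lemma~\ref{lem:compose}, a run on input $\alpha$ splits into runs of the
stages, and by Lemma~\ref{lem:simple} every bit labeled $x_i$ then has value at
least $\alpha_i$. Each $\blk{Test}$ receives a zero, so each clause contains a
variable with $\alpha_i=0$. Conversely, if each clause contains such a
variable, then giving the value $\alpha_i$ to every bit labeled $x_i$ yields a
run of every stage.
\end{proof}

All the pieces of the reduction are now in place.

\begin{theorem}\label{thm:main}
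Deciding whether a poset of width at most four has dimension at most three is
NP-complete.
\end{theorem}
\begin{proof}
A realizer is a polynomial-size certificate, so the problem is in NP. For
hardness, take a formula $\varphi$ as in Proposition~\ref{pro:sat}, with
variables $x_1,\dots,x_p$ from left to right. By Lemma~\ref{lem:checker},
construct a thin checker $B_-$ for the negative clauses. It accepts $\alpha$
exactly when $\alpha$ satisfies all negative clauses. Construct also a thin
checker $B_+$ for the variable sets of the positive clauses, with the variables
in the order $x_p,\dots,x_1$. It accepts $\alpha^\partial$ exactly when
$\alpha$ satisfies all positive clauses. Put
\[
 Q:=B_+^\partial\,;\,B_- .
\]
Both ports of $Q$ are empty. By Lemma~\ref{lem:compose}, $Q$ has a run, that
is, a schedule, if and only if $\varphi$ is satisfiable. By
Lemma~\ref{lem:local}, this holds if and only if $\dim\widehat Q\le3$. Since
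$Q$ is thin, Lemma~\ref{lem:width} gives $\width(\widehat Q)\le2+1+1=4$.
Finally, $\widehat Q$ is computable from $\varphi$ in polynomial time.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
Computing the dimension of posets of width $w$ takes polynomial time for
$w\le3$ and is NP-hard for every fixed $w\ge4$.
\end{corollary}
\begin{proof}
For $w\le3$, Proposition~\ref{pro:basic} leaves only the values $1$, $2$ and
$3$ and distinguishes them, the first being the case of a chain. For $w\ge4$,
take the ordinal sum of an instance $P$ from Theorem~\ref{thm:main} with an
antichain of size $w$. It has width exactly $w$ and dimension
$\max(\dim P,2)$.
\end{proof}

\section{Application to Exact Algorithms and Larger Dimensions}\label{sec:app}

Once a poset of width $w$ is partitioned into $w$ chains, a linear extension
is determined by the sequence of chains to which its elements belong. So there
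are at most $w^n$ linear extensions, and for fixed $w$ the dimension can be
computed in time $2^{O(n)}$. We show that this is nearly optimal for $w=5$. The
fifth chain lets wires cross, which removes the need for a planar formula.

\begin{lemma}\label{lem:shuffle}
Let $\lhd$ and $\lhd'$ be linear orders on a set $X$, and suppose that $X$ is
the union of two sets on each of which they agree. There is a block of height
$4$ with $6|X|$ elements whose inputs are indexed by $X$ in the order $\lhd$,
whose outputs are indexed by $X$ in the order $\lhd'$, and in which
$\alpha\to\beta$ if and only if $\alpha_i\le\beta_i$ for all $i\in X$. Its
layers $2$ and $3$ have width at most two, and its other layers are chains.
\end{lemma}
\begin{proof}
Take a copy of $\blk{Wire}$ of height $4$ for each $i\in X$. Assign the order
$\lhd$ to windows $0$ and $1$, and the order $\lhd'$ to windows $2$ and $3$.
In this proof we consider only these four windows. For a near pair $(x,y)$ on
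different wires, put $x<y$ if the wire of $x$ precedes the wire of $y$ in the
order of every window containing both $x$ and $y$.

Suppose that $x<y<z$ lie in one window. Every window containing $x$ and $z$
contains $y$. In the order of such a window, the wire does not decrease from
$x$ to $y$ or from $y$ to $z$. It increases at least once, since a single wire
has no three-element chain in a window. Thus $x<z$, and we have defined a
layered poset.

Layers $0,1$ form a port ordered by $\lhd$, and layers $4,5$ form a port
ordered by $\lhd'$. Each of layers $2$ and $3$ is ordered by the intersection
of $\lhd$ and $\lhd'$, and so is a union of two chains.

A run of the block restricts to a run of each wire, so
$\alpha_i\le\beta_i$. Conversely, take runs of the individual wires, and in
each window concatenate their words in the order assigned to that window. This
gives linear extensions. If $(x,y)$ is a demand between different wires, then
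by definition some window containing both has the wire of $y$ before the wire
of $x$, and that window reverses $(x,y)$.
\end{proof}

\begin{theorem}\label{thm:eth}
Unless the ETH fails, no algorithm decides in time $2^{o(n/\log n)}$ whether an
$n$-element poset of width at most five has dimension at most three.
\end{theorem}
\begin{proof}
Take a 3-CNF formula with $N$ variables and clauses in total. For each
variable $x$, introduce a variable $x'$, replace the literal $\neg x$ by $x'$
in the original clauses, and add the clauses $x\vee x'$ and
$\neg x\vee\neg x'$. The result is an equisatisfiable monotone formula of size
$O(N)$. By repeating literals, we let each clause have exactly three
occurrences of variables.

For the negative clauses, and likewise for the positive ones, we build a
checker with $O(N\log N)$ elements in three phases.
\begin{enumerate}
\item Produce one bit for each occurrence of a variable. This takes
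$O(\log N)$ stages, each an $\oplus$-sum of $O(N)$ blocks $\blk{Copy}$,
$\blk{Drop}$ and $\blk{Wire}$.
\item Permute these $O(N)$ bits so that the occurrences in each clause are
consecutive. We use binary radix sort on the target positions. Each of its
$O(\log N)$ rounds splits the bits into two groups and preserves the order
within each group, so it is performed by one block from
Lemma~\ref{lem:shuffle}.
\item Apply an $\oplus$-sum of copies of $\blk{Test}$, one for each clause.
This stage is thin, because its layers are ordinal sums of identical layers.
\end{enumerate}
As in Lemma~\ref{lem:checker}, the result is a checker. Combine the two
checkers into $Q$ as in Theorem~\ref{thm:main}. Then $\dim\widehat Q\le3$ if and
only if the formula is satisfiable.

Every window of $Q$ lies in one stage. It therefore contains at most two layers
of width two, and its remaining layers are chains. Hence
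$\width(\widehat Q)\le5$ by Lemma~\ref{lem:width}. Since $\widehat Q$ has
$O(N\log N)$ elements, an algorithm as in the statement would decide
satisfiability in time $2^{o(N)}$.
\end{proof}

Hardness on bounded width also extends to every larger target dimension.

\begin{corollary}\label{cor:larger}
For every fixed $t\ge4$, deciding whether a poset of width at most $8t-16$ has
dimension at most $t$ is NP-complete.
\end{corollary}
\begin{proof}
There is a poset $R$ of dimension $t-3$, with distinct least and greatest
elements, that has at most $2t-4$ elements. For $t=4$ take a two-element chain,
and for $t=5$ its square. For $t\ge6$ take the subsets of a $(t-3)$-element set
that have size $0$, $1$, $t-4$ or $t-3$, ordered by inclusion; this is the
standard example of~\cite{DM41} with a least and a greatest element added.

Add a new least and a new greatest element to an instance $P$ from
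Theorem~\ref{thm:main}. This changes neither its width nor its dimension. By
Proposition~\ref{pro:baker}, $\dim(P\times R)\le t$ if and only if
$\dim P\le3$. Moreover, $P\times R$ is a union of at most $4|R|\le8t-16$
chains.
\end{proof}

\section{Conclusions}\label{sec:concl}

Dimension is NP-hard on posets of bounded width from the first width at which
the problem is nontrivial. In the reduction, the
relevant pairs follow pointers, and the pointers can be laid out as a planar
circuit with four chains and as an arbitrary routing network with five.

Some quantitative questions remain. Corollary~\ref{cor:larger} does not
determine the least width at which dimension $t\ge4$ is hard, and we expect the
answer to be $t+1$. We also do not know whether the logarithmic factor in
Theorem~\ref{thm:eth} can be removed, or whether width four admits an algorithm
running in time $2^{O(n^{c})}$ for some $c<1$.

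\end{document}
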